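\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hP}{\hat P}
\newcommand{\hO}{\hat 0}
\newcommand{\hI}{\hat 1}
\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Balancing extensions: a rate for pairs and the width exponent for tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniform linear extension of an $n$-element poset of width $w$. We show that some pair of elements appears in each of its two orders with probability at least $1/2-O(\log\log w/\sqrt{\log w})$, and that $w$ may be replaced by the largest number of elements incomparable to a single element. This gives a rate in the Kahn--Saks Conjecture, recently proved by Aires.

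We also show that, for fixed $k$, width $\sqrt n(\log n)^{O(1)}$ forces some $k$ elements to appear in nearly uniform order. Aires and Kahn obtained this from width $\Omega(n)$, and Aires from width about $n^{2/3}$. The exponent $1/2$ is best possible for $k\geq3$. One ingredient is a variance bound that settles a conjecture of Aires and Kahn.
\end{abstract}

\maketitle

\section{Introduction: rates and thresholds}\label{Intro}

Let $P$ be a poset with $n$ elements and $\prec$ a uniformly chosen linear extension of $P$. We study how random the restriction of $\prec$ to a few well-chosen elements must be. Write $\delta_k(P)$ for the largest $\delta$ such that some $k$ elements appear in each of their $k!$ orders with probability at least $\delta$. Thus $\delta_k(P)\le 1/k!$, and
\[
\delta(P):=\delta_2(P)=\max_{x\ne y}\min\{\pr(x\prec y),\pr(y\prec x)\}
\]
is the usual balance constant. The \emph{width} $w(P)$ is the maximum size of an antichain, and the \emph{range} $\pi(P)$ is the maximum over $x$ of the number of elements incomparable to $x$. So $\pi(P)\geq w(P)-1$.

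The 1/3--2/3 Conjecture, which goes back to Kislitsyn \cite{Kis}, asserts that $\delta(P)\ge1/3$ unless $P$ is a chain. Kahn and Saks \cite{KS} proved the bound $3/11$. Brightwell, Felsner and Trotter \cite{BFT} raised it to $(5-\sqrt5)/10$, and Aires, Chan, Pak and Panova \cite{ACPP} have now added a small constant.

Kahn and Saks also conjectured that $\delta(P)\to1/2$ as $w(P)\to\infty$. Koml\'os \cite{Kom} reached this conclusion for posets with $\Omega(n)$ minimal elements. Aires and Kahn \cite[Theorem 1.4]{AK} reached it under several other hypotheses, including $w(P)=\Omega(n)$ and the presence of $\omega(\log n)$ minimal elements. The full conjecture was then proved by Aires; the version for range follows by a reduction from \cite{AK2}.

\begin{thm}[{\cite[Theorems 1 and 3]{Aires}}]\label{TAires}
If $w(P)\to\infty$, or merely $\pi(P)\to\infty$, then $\delta(P)\to1/2$.
\end{thm}

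This statement is qualitative, and its proof passes through a Ramsey-theoretic selection theorem. Our first result supplies a rate.

\begin{thm}\label{Tpairs}
There is an absolute constant $C$ such that, if $m\in\{w(P),\pi(P)\}$ and $m\ge3$, then
\[
\delta(P)\ \ge\ \frac12-C\,\frac{\log\log m}{\sqrt{\log m}}.
\]
\end{thm}

\noindent
The proof does not use Theorem~\ref{TAires}, and so gives a new route to that result.

For $k\geq 3$, large width alone does not imply
\begin{equation}\label{1/k!}
\delta_k(P)\to1/k!,
\end{equation}
and Aires and Kahn asked how large the width can be, in terms of $n$, when \eqref{1/k!} fails for $k=3$ \cite[Question 12.7]{AK}. They proved \eqref{1/k!} for $w(P)=\Omega(n)$ \cite[Theorem 1.5]{AK}. The best previous bounds are again due to Aires.

\begin{thm}[{\cite[Corollary 5 and Theorem 6]{Aires}}]\label{Told}
Fix $k\geq 3$.

\noindent{\rm(a)} If $w(P)=\omega(n^{2/3})$ then \eqref{1/k!} holds.

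\noindent{\rm(b)} For each $\eta>0$ there are arbitrarily large $P$ with $w(P)\geq n^{1/2-\eta}$ and $\delta_k(P)$ bounded away from $1/k!$.
\end{thm}

\noindent
For a fixed error $\eps$ in \eqref{1/k!}, Aires lowers the exponent $2/3$ by an amount depending on $k$ and $\eps$. He asks whether some fixed exponent below $2/3$ gives \eqref{1/k!} for $k=3$ \cite[Question 1]{Aires}. Our second result says that every exponent above $1/2$ does, for all $k$.

\begin{thm}\label{Ttuples}
For each $k\ge2$ and $\eps>0$ there is a $C$ such that, if $n\geq3$ and $w(P)\ge\sqrt n\,(\log n)^C$, then
\[
\delta_k(P)\ge 1/k!-\eps .
\]
In particular, \eqref{1/k!} holds if $w(P)\geq n^{1/2+\eta}$ for some fixed $\eta>0$.
\end{thm}

\noindent
By Theorem~\ref{Told}(b), the exponent $1/2$ is optimal for each $k\ge3$.

\medskip\noindent
\emph{Remark.} In Theorem~\ref{Told}(a) the $k$ elements can be found inside any maximum antichain, and for that local statement the exponent $2/3$ is optimal \cite[Theorem 7]{Aires}. So a proof of Theorem~\ref{Ttuples} has to look outside the antichain.

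\medskip\noindent
\textbf{Outline.}
Section~\ref{Parameters} reduces the two theorems to bounds on windows, range and variance. Sections~\ref{LC} and \ref{Cells} collect estimates for a metric on $P$ and show that, in the absence of balance, this metric has small covering numbers. The use of covering numbers here is due to Aires \cite{Aires}. Sections~\ref{Flow} and \ref{Pairs} prove Theorem~\ref{Tpairs} by following a random chain. Sections~\ref{Geometry}--\ref{Tuples} prove Theorem~\ref{Ttuples} by comparing two independent points of the order polytope. Section~\ref{Komlos} proves the quantitative selection theorem used for pairs, and Section~\ref{Problems} lists two questions.

\medskip\noindent
\textbf{Usage.}
Logarithms are natural. Let $\hP$ be $P$ with a new least element $\hO$ and a new greatest element $\hI$. An \emph{edge} is a pair $(u,v)$ with $v$ covering $u$ in $\hP$. We write $f(x)$ for the position of $x$ in $\prec$, with $f(\hO)=0$ and $f(\hI)=n+1$, and put $h(x)=\E f(x)$.

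Throughout, $X$ is uniform in the dilated order polytope
\[
\mathcal O=\{z\in[0,n+1]^P: z_u\le z_v\text{ whenever }u<v\},
\]
and $X_{\hO}=0$, $X_{\hI}=n+1$. We ignore ties, which have probability zero. The order of the coordinates of $X$ is a uniform extension, which we identify with $\prec$. It is independent of the sorted values, which are those of $n$ independent uniform points of $[0,n+1]$. The $n+1$ spacings between consecutive values are exchangeable and have mean $1$. Hence $\E X_x=h(x)$, $\E|X_x-X_y|=\E|f(x)-f(y)|$, and
\begin{equation}\label{count}
\E\,|\{z\in P: 0<X_y-X_z\le t\}|\le t\qquad (y\in P,\ t>0).
\end{equation}
Distances and diameters refer to the metric
\[
d(x,y)=\big(\E(X_x-X_y)^2\big)^{1/2}
\]
on $\hP$, and $B(x,T)$ is the closed ball of radius $T$ about $x$.

\section{Parameters}\label{Parameters}

For $x\in P$ let $\sigma_x$ be the standard deviation of $X_x$. Given the other coordinates, $X_x$ is uniform in its \emph{window} $[\max_{u<x}X_u,\min_{v>x}X_v]$, where $u,v$ range over $\hP$. Following \cite{AK}, let $\win(x)$ be the expected length of the window. Conditioning on the other coordinates shows that $X_x$ and $X_x-X_y$ have variance at least $\win(x)^2/12$, so
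\begin{equation}\label{winle}
2\le\win(x)\le 4\min\{\sigma_x,\,d(x,y)\}\qquad (y\in\hP\setminus\{x\}).
\end{equation}
By \cite[Theorem 2.9]{AK}, every antichain $A$ satisfies
\begin{equation}\label{sumwin}
\sum_{x\in A}\win(x)\ge|A|^2 .
\end{equation}

We prove the balance theorems in the following forms.

\begin{thm}\label{Trange}
There is an absolute $C_1$ such that, if $0<\eps\le1/4$, $\delta(P)\le1/2-\eps$ and
\begin{equation}\label{Lambda}
\Lambda=\big\lceil\exp\big(C_1\eps^{-2}\log^2(1/\eps)\big)\big\rceil,
\end{equation}
then $\win(x)\le4\Lambda$ for all $x\in P$, and $\pi(P)\le\Lambda^{12}$.
\end{thm}

To deduce Theorem~\ref{Tpairs}, assume $\delta(P)<1/2$ and take $\eps=(1/2-\delta(P))/2$. Since $m\le\pi(P)+1$, we get $\log m=O(\eps^{-2}\log^2(1/\eps))$. If $\eps\le(\log m)^{-1/2}$ we are done. Otherwise $\log(1/\eps)\le\log\log m$, and so $\eps^2=O((\log\log m)^2/\log m)$.

\begin{thm}\label{Tsigma}
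For each $k\geq2$ and $\eps>0$ there is a $C$ such that, if $n$ is sufficiently large and $\delta_k(P)<1/k!-\eps$, then every antichain $A$ satisfies
\[
\sum_{x\in A}\sigma_x\le n(\log n)^C .
\]
\end{thm}

By \eqref{winle} and \eqref{sumwin}, the conclusion implies $w(P)^2\le4n(\log n)^C$. This gives Theorem~\ref{Ttuples}, since enlarging the constant there makes the statement vacuous for bounded $n\ge3$.

The proof of Theorem~\ref{Tsigma} depends on an upper bound for variance in terms of windows, valid in every poset.

\begin{thm}\label{Tvar}
For any $P$ and antichain $A$,
\[
\Var\Big(\sum_{x\in A}X_x\Big)\le3(n+1)\sum_{x\in A}\win(x).
\]
\end{thm}

\noindent
The case $|A|=1$ proves \cite[Conjecture 3.1]{AK}. In the notation used there, it reads $\Var(F(x))\le3\,\mathrm{Win}(x)$.

\section{Log-concavity}\label{LC}

By Pr\'ekopa's theorem, a nonconstant linear function of a uniform point of a convex body has a log-concave density. If $Z$ has such a density and has standard deviation $\sigma$, then the density is at most $1/\sigma$, and
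\begin{equation}\label{lc}
\pr(|Z-\E Z|\ge t\sigma)\le e^{1-t},\qquad \pr(Z\ge\E Z)\ge1/e .
\end{equation}
If also $Z\geq 0$, then $\E Z^2\le2(\E Z)^2$. These facts are in \cite[Lemmas 5.3--5.7]{LV}.

\begin{lemma}\label{Lmetric}
For distinct $x,y\in\hP$ and $t>0$:

\noindent{\rm(a)} $\pr(|X_x-X_y|\ge t\,d(x,y))\le e^{2-t}$;

\noindent{\rm(b)} $\pr(|X_x-X_y|\le t\,d(x,y))\le20t$;

\noindent{\rm(c)} $|h(x)-h(y)|\le d(x,y)$, and $d(x,y)\le\sqrt2\,(h(y)-h(x))$ if $x<y$;

\noindent{\rm(d)} $|B(x,t)|\le4t+1$.
\end{lemma}

\begin{proof}
Parts (a)--(c) are trivial for the pair $\{\hO,\hI\}$. For other pairs, (a) and (c) follow at once from the facts above.

For (b), let $Z=\pm(X_x-X_y)/d(x,y)$, with the sign chosen so that $\E Z\ge0$. If $Z$ has standard deviation at least $1/10$, its density is at most $10$. Otherwise $0.99<\E Z\le1$, and Chebyshev's Inequality gives $\pr(Z\notin[1/2,3/2])\le0.05$. So the density is at least $0.95$ somewhere in $[1/2,3/2]$ and at most $0.2$ somewhere in $[1/4,1/2]$. By unimodality it is at most $0.2$ on $(-\infty,1/4]$. This suffices, as (b) is trivial for $t>1/4$.

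For (d), suppose the ball has $m$ elements other than $x$. On them, $|f(y)-f(x)|$ takes each positive value at most twice. Summing and taking expectations gives $m^2/4\le mt$.
\end{proof}

\section{Cells}\label{Cells}

Koml\'os \cite{Kom} discovered that a large enough family of suitably bounded random variables contains two whose comparison is nearly fair. We need two versions of this principle. Both concern jointly distributed real random variables $Z_1,\ldots,Z_M$ with
\begin{equation}\label{sep}
\pr(|Z_i-Z_j|\le t)\le t\qquad(i\ne j,\ t>0).
\end{equation}
The first is quantitative and is proved in Section~\ref{Komlos}.

\begin{thm}\label{TqKom}
Let $K\ge1$ and $0<\eps\le1/2$. Suppose \eqref{sep} holds, and that $\E|Z_i-Z_j|\le K$ and $|\pr(Z_i<Z_j)-1/2|\ge\eps$ for all $i\ne j$. Then $\log M=O(\eps^{-2}\log^2(K/\eps))$.
\end{thm}

The second is \cite[Theorem 8.1]{AK}, in the form given in \cite[Theorem 8]{Aires}.

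\begin{thm}\label{TkKom}
Suppose \eqref{sep} holds, $\E Z_i^2\le K$ for all $i$, and $M$ is large in terms of $k,K,\eps$. Then some $k$ of the $Z_i$ occur in each of their $k!$ orders with probability at least $1/k!-\eps$.
\end{thm}

Part (b) of the next lemma is, up to a change of metric, \cite[Lemma 9]{Aires}.

\begin{lemma}\label{Lcells}
Let $K\ge2$, and let $S\subseteq\hP$ have diameter at most $K\rho$. Then $S$ can be partitioned into $N$ ``cells'' of diameter at most $\rho$, where

\noindent{\rm(a)} $\log N=O(\eps^{-2}\log^2(K/\eps))$ if $\delta(P)\le1/2-\eps$;

\noindent{\rm(b)} $N\le K^{O_{k,\eps}(1)}$ if $S\subseteq P$ and $\delta_k(P)<1/k!-\eps$.
\end{lemma}

\begin{proof}
Take a maximal $S'\subseteq S$ with pairwise distances greater than $\rho/2$. Assigning each element of $S$ to a nearest member of $S'$ gives $|S'|$ cells. Fix $o\in S$. By Lemma~\ref{Lmetric}(b), the variables $Z_x=40(X_x-X_o)/\rho$, $x\in S'$, satisfy \eqref{sep}. Theorem~\ref{TqKom} now gives (a). Theorem~\ref{TkKom} gives (b) for $K=2$, and the general case follows by iteration.
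\end{proof}

\section{Flow}\label{Flow}

For an edge $(u,v)$ let $\vp(u,v)=\pr(f(v)=f(u)+1)$. Fix $x\in P$. An extension of $P-x$ admits exactly one insertion of $x$ immediately after an element of $\hP$ below $x$, and exactly one immediately before an element above $x$. So, with $e(\cdot)$ counting extensions,
\[
\sum_u\vp(u,x)=\sum_v\vp(x,v)=\frac{e(P-x)}{e(P)}=:\vp(x).
\]
Also $\sum_v\vp(\hO,v)=1$. Thus $\vp$ is a unit flow from $\hO$ to $\hI$; this construction goes back to \cite{EHS,Sid}. Decomposing it into paths gives a random maximal chain $\Gamma$ of $\hP$ that uses each edge $(u,v)$ with probability $\vp(u,v)$ and each $x\in P$ with probability $\vp(x)$. In our notation, \cite[Lemma 5.3]{AK} gives
\begin{equation}\label{phiwin}
1\le\vp(x)\win(x)\le4 .
\end{equation}

We use the following bound on the total flow $\vp(\mathcal E)$ through a set of edges.

\begin{lemma}\label{Lflow}
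For a nonempty set $\mathcal E$ of edges and $Z=\min\{X_v-X_u:(u,v)\in\mathcal E\}$, we have $\vp(\mathcal E)\le2/\E Z$.
\end{lemma}

\begin{proof}
Let $N$ be the number of $(u,v)\in\mathcal E$ with $f(v)=f(u)+1$, so $\E N=\vp(\mathcal E)$. Given $f$, the event $Z\ge t$ requires $N$ specified spacings to be at least $t$. Hence, as $t\downarrow0$,
\[
\pr(Z\ge t)\le\E\Big(1-\frac{Nt}{n+1}\Big)^n=1-\frac n{n+1}\vp(\mathcal E)\,t+o(t).
\]
Since $Z$ is a concave function of $X$, Pr\'ekopa's theorem says that $\pr(Z\ge t)$ is log-concave in $t$. It equals $1$ at $t=0$, so it is at most $e^{-\vp(\mathcal E)t/2}$ for all $t\ge0$. Now integrate.
\end{proof}

\section{Pairs}\label{Pairs}

Here we prove Theorem~\ref{Trange}. The chain $\Gamma$ must at some point pass the median of a given element $x$. If $x$ is in no balanced pair, then $\Gamma$ either comes close to $x$ or takes a long step there. (This observation about chains is familiar; see \cite[Sections 9 and 12]{AK}.) We will show that long steps carry little flow.

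Assume $\delta(P)\le1/2-\eps$. Taking $C_1$ large in \eqref{Lambda} makes $\Lambda$ and $\eps^2\log\Lambda$ as large as we like. It also makes $\eps^{-2}(\log\log T)^2/\log T$ as small as we like, uniformly for $T\ge\Lambda$.

Given $x\in P$, define the \emph{reach} of an edge $(u,v)$ to be $D=\max\{d(x,u),d(x,v)\}$. Call an edge of reach $D>\Lambda$ \emph{long} (for $x$) if $d(u,v)\ge2D/\log D$.

\begin{lemma}\label{Llong}
For $x\in P$ and $T_0\ge\Lambda$, the long edges of reach greater than $T_0$ carry total flow at most $2T_0^{-2/3}$.
\end{lemma}

\begin{proof}
It is enough to bound by $T^{-2/3}$ the flow on long edges with reach in $(T/2,T]$, and then sum over $T=2^iT_0$, $i\geq1$. These edges have both ends in $B(x,T)$ and satisfy $d(u,v)\ge T/\log T$.

By Lemma~\ref{Lcells}(a), we can partition $B(x,T)$ into at most
\[
\exp\big(O(\eps^{-2}(\log\log T)^2)\big)\le T^{1/10}
\]
cells of diameter at most $\rho=T/\log^3T$. For a cell $S$ and $u\in S$, Lemma~\ref{Lmetric}(a,d) and a union bound give
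\[
\E\max_{u'\in S}|X_{u'}-X_u|=O(\rho\log T).
\]
Let $\mathcal E$ consist of those of our edges that go from one given cell to another, and suppose $(u,v)\in\mathcal E$. By Lemma~\ref{Lmetric}(c),
\[
\E\min_{(u',v')\in\mathcal E}(X_{v'}-X_{u'})\ \ge\ h(v)-h(u)-O(\rho\log T)\ \ge\ \frac T{2\log T}.
\]
So $\vp(\mathcal E)\le4(\log T)/T$ by Lemma~\ref{Lflow}. There are at most $T^{1/5}$ pairs of cells, and the bound follows.
\end{proof}

\begin{lemma}\label{Lline}
For all $x,y\in P$:

\noindent{\rm(a)} $\win(x)\le4\Lambda$;

\noindent{\rm(b)} $d(x,y)\le2|h(x)-h(y)|+5\Lambda$;

\noindent{\rm(c)} there are edges $(u,x)$ and $(x,v)$ with $d(u,x),d(x,v)\le\Lambda^2$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{hit}
\pr(\Gamma\text{ meets }B(x,\Lambda))\ge3/4 .
\end{equation}
Consider a maximal chain missing this ball. As $z$ moves up the chain, $\pr(z\prec x)$ falls from $1$ to $0$ and avoids $(1/2-\eps,1/2+\eps)$. So the chain has an edge $(u,v)$ with $\pr(X_u<X_x<X_v)\ge2\eps$. Let $z\in\{u,v\}$ attain its reach $D>\Lambda$, and put $t=d(u,v)/\eps$. By Lemma~\ref{Lmetric}(b) and Markov's Inequality,
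\[
2\eps\le\pr(|X_x-X_z|\le t)+\pr(X_v-X_u>t)\le20t/D+\eps .
\]
Thus $d(u,v)\ge\eps^2D/20\ge2D/\log D$, and the edge is long. Lemma~\ref{Llong} now gives \eqref{hit}.

(a) If $B(x,\Lambda)\neq\{x\}$, use \eqref{winle}. Otherwise \eqref{hit} says $\vp(x)\ge3/4$, and we use \eqref{phiwin}.

(b) By \eqref{hit}, some chain contains both a $u\in B(x,\Lambda)$ and a $v\in B(y,\Lambda)$. Then Lemma~\ref{Lmetric}(c) gives
\[
d(x,y)\le2\Lambda+\sqrt2\,|h(u)-h(v)|\le2\Lambda+\sqrt2\,(|h(x)-h(y)|+2\Lambda).
\]

(c) Edges $(x,v)$ with $d(x,v)>\Lambda^2$ are long, so they carry flow at most $2\Lambda^{-4/3}$. This is less than $\vp(x)$, which is at least $1/(4\Lambda)$ by (a) and \eqref{phiwin}. The same applies to edges $(u,x)$.
\end{proof}

Part (a) and \eqref{sumwin} already give $w(P)\le4\Lambda$. For the range we need one more point.

\begin{claim}\label{Cinc}
If $x$ and $y$ are incomparable, then $|h(x)-h(y)|\le\Lambda^{11}$.
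\end{claim}

\noindent
With Lemmas~\ref{Lline}(b) and \ref{Lmetric}(d), this gives $\pi(P)\le4(2\Lambda^{11}+5\Lambda)\le\Lambda^{12}$, completing the proof of Theorem~\ref{Trange}.

To prove the claim, we slide part of the filter above $x$ upward at little cost in volume, which Lemma~\ref{Lline}(b) forbids. The comparison of densities in successive blocks has an antecedent in \cite[Section 4]{AK2}.

\begin{proof}[Proof of Claim~\ref{Cinc}]
Set $s=\Lambda^3$, $\ell=\Lambda^7$, $J=\Lambda^4$ and $L=J\ell=\Lambda^{11}$, and suppose $h(y)-h(x)>L$. Let $U=\{z\in P:z\ge x\}$. By Lemma~\ref{Lline}(c) there are chains from $x$ up to $\hI$ and from $y$ down to $\hO$ whose steps have length at most $\Lambda^2$. The second chain misses $U$.

On the first chain, let $a_0$ be the last element with $h(a_0)\le h(y)-L$, let $a_m$ be the last with $h(a_m)\le h(y)$, and let $a_0<\cdots<a_m$ be the segment between them. Since $h$ grows by at least $1$ at each step, $m+1\le2L$. Choose $b_i\in P$ on the second chain with $|h(a_i)-h(b_i)|\le\Lambda^2$, taking $b_m=y$. By Lemma~\ref{Lline}(b), each of the at most $4L$ pairs $\{a_i,a_{i+1}\}$, $\{a_i,b_i\}$ is at distance at most $3\Lambda^2$. Let $H$ be the event that $|X_u-X_v|\ge s/4$ for one of these pairs $\{u,v\}$. Lemma~\ref{Lmetric}(a) gives
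\begin{equation}\label{PH}
\pr(H)\le4Le^{2-\Lambda/12}.
\end{equation}

For $1\le j\le J$, let $N_j$ be the number of $z\in U$ with $(j-1)\ell<X_y-X_z<j\ell$. Let $G$ be the event that $H$ fails and
\[
X_y-X_{a_0}\ge L,\qquad N_1\le20\ell,\qquad \sum_j N_j\le20L.
\]
By \eqref{lc}, \eqref{count} and \eqref{PH}, $\pr(G)\ge1/e-1/10-\pr(H)\ge1/5$.

For $1\le j<J$ put $\psi_j(t)=s\max\{0,1-|t-j\ell|/\ell\}$. Let $\Phi_j$ be the map that replaces $X_z$ by $X_z+\psi_j(X_y-X_z)$ for each $z\in U$ and fixes the other coordinates, including $X_y$. It applies the same strictly increasing function to all coordinates in the filter $U$, lowers none of them, and moves none past $X_y$. So $\Phi_j$ maps $\mathcal O$ injectively into itself.

We have $\Phi_j(G)\subseteq H$. Indeed, on $G$ the values $X_{a_i}$ climb from at most $X_y-L$ to at least $X_y-s/4$ in steps smaller than $s/4$. One of them is therefore within $s/4$ of $X_y-j\ell$. It is raised by at least $s/2$, while the corresponding $X_{b_i}$ is unchanged.

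The Jacobian of $\Phi_j$ is $D_j=(1+s/\ell)^{N_{j+1}}(1-s/\ell)^{N_j}$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, on $G$ we have
\[
\sum_{j<J}\log D_j\ \ge\ -\frac s\ell N_1-\frac{2s^2}{\ell^2}\sum_jN_j\ \ge\ -60\Lambda^3 .
\]
As $J=\Lambda^4$, each point of $G$ has $D_j\ge1/2$ for some $j$. Changing variables,
\[
1/5\le\pr(G)\le\sum_{j<J}\pr(G\cap\{D_j\ge1/2\})\le2J\,\pr(H).
\]
This contradicts \eqref{PH} when $\Lambda$ is large.
\end{proof}

\section{Geometry}\label{Geometry}

We now begin work on tuples by proving Theorem~\ref{Tvar}, in a form that survives conditioning.

\begin{thm}\label{Tbox}
Let $V$ be a finite poset and $A$ an antichain of $V$. Let $\Omega\subseteq[0,L]^V$ be a full-dimensional polytope defined by the inequalities $z_u\le z_v$ $(u<v)$ and bounds $0\le l_y\le z_y\le m_y\le L$ $(y\in V)$. For $z\in\Omega$, let $\omega_x(z)$ be the length of the section of $\Omega$ through $z$ in direction $x$. If $z$ is uniform in $\Omega$, then
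\[
\Var\Big(\sum_{x\in A}z_x\Big)\le3L\sum_{x\in A}\E\,\omega_x .
\]
\end{thm}

We use the Pr\'ekopa--Leindler Inequality: if nonnegative integrable functions on $\R^N$ satisfy $g(\frac{u+v}2)^2\ge g_1(u)g_2(v)$ for all $u,v$, then $(\int g)^2\ge\int g_1\int g_2$. Applying it in logarithmic coordinates, and expanding it to bound a variance, are standard devices (see \cite{CFM} and \cite{BL}). The point here is to take logarithms only below $A$.

\begin{proof}
For $x\in A$, the section in direction $x$ is $[Q_x,R_x]$, where
\[
Q_x=\max(\{l_x\}\cup\{z_u:u<x\}),\qquad R_x=\min(\{m_x\}\cup\{z_v:v>x\}).
\]
These depend only on the coordinates in $V\setminus A$. Those coordinates have a joint density $p$ proportional to $\prod_{x\in A}\omega_x$ on the projection $\Omega'$ of $\Omega$.

Let $D=\{u:u<x\text{ for some }x\in A\}$. This is an ideal, and it contains nothing equal to or above a member of $A$. For interior points $z,z'$ of $\Omega'$, put
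\[
z''_u=\sqrt{z_uz'_u}\quad(u\in D),\qquad z''_u=(z_u+z'_u)/2\quad(u\notin D\cup A).
\]
Then $z''$ respects the order and the bounds on $V\setminus A$. With primes indicating the point of evaluation, $Q''_x\le\sqrt{Q_xQ'_x}$ and $R''_x\ge(R_x+R'_x)/2$. So, writing $s_x=Q_x-Q'_x$ and $b_x=L(\omega_x+\omega'_x)$,
\[
R''_x-Q''_x\ \ge\ \frac{\omega_x+\omega'_x}2+\frac{(\sqrt{Q_x}-\sqrt{Q'_x})^2}2\ \ge\ \frac{\omega_x+\omega'_x}2+\frac{s_x^2}{8L}\ \ge\ \sqrt{\omega_x\omega'_x}\,\Big(1+\frac{s_x^2}{4b_x}\Big).
\]
In particular $z''\in\Omega'$. Since $|s_x|\le L$, for $0<t\le1/L$ we have
\[
2\log\Big(1+\frac{s_x^2}{4b_x}\Big)\ge\min\Big\{1,\frac{s_x^2}{4b_x}\Big\}\ge ts_x-t^2b_x .
\]
With $Q=\sum_{x\in A}Q_x$ and $W=\sum_{x\in A}\omega_x$, it follows that
\[
p(z'')^2\ge p(z)e^{tQ-t^2LW}\cdot p(z')e^{-tQ'-t^2LW'}.
\]
Replace the coordinate $z_u$ by $\log z_u$ for $u\in D$. Then $z''$ becomes the midpoint of $z$ and $z'$. The Jacobian $\prod_{u\in D}z_u$ is log-linear in the new coordinates, so the last inequality holds for the new density as well. Pr\'ekopa--Leindler gives
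\[
\E e^{tQ-t^2LW}\cdot\E e^{-tQ-t^2LW}\le1,
\]
and the terms of order $t^2$ give $\Var Q\le2L\,\E W$.

By symmetry, $R=\sum_{x\in A}R_x$ satisfies the same bound. Given the coordinates outside $A$, the $z_x$ ($x\in A$) are independent and uniform in their sections. Therefore
\[
\Var\Big(\sum_{x\in A}z_x\Big)=\Var\Big(\frac{Q+R}2\Big)+\frac1{12}\sum_{x\in A}\E\,\omega_x^2\le\Big(2+\frac1{12}\Big)L\,\E W. \qedhere
\]
\end{proof}

\section{Correlation}\label{Correlation}

We want to apply Theorem~\ref{Tbox} with $L$ much smaller than $n$. To do so we use cluster swapping, a technique from Sheffield's work on random surfaces \cite{Sheffield}.

Let $X'$ be an independent copy of $X$, and $\zeta=X'-X$. Fix a \emph{level} $a\ge0$. For $y\in\hP$, put $Y_y=X'_y-a$, and let $I_y$ be the closed interval with endpoints $X_y$ and $Y_y$. Join comparable $u,v\in\hP$ if $I_u\cap I_v\ne\emptyset$. The components of this graph are the \emph{clusters}, and $K_a(y)$ denotes the cluster of $y$. The \emph{span} of a cluster is the union of its intervals, and is itself an interval. A cluster is \emph{free} if it contains neither $\hO$ nor $\hI$.

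Elements $u<v$ are joined if and only if $Y_u\ge X_v$ or $X_u\ge Y_v$. In the first case $\zeta_u,\zeta_v>a$, and in the second $\zeta_u,\zeta_v<a$. So if $\zeta_y>a$, then $\zeta>a$ throughout $K_a(y)$, this cluster is free, and it is the component of $y$ in the graph of pairs
\begin{equation}\label{mono}
u<v,\qquad X'_u-X_v\ge a .
\end{equation}
Such a cluster can only grow when $a$ decreases, $X'$ increases or $X$ decreases.

To \emph{flip} a free cluster is to exchange $X_y$ and $Y_y$ for all its members $y$. This preserves all order constraints: if $u<v$ lie in different clusters, then $I_u$ lies entirely below $I_v$. A flip changes no interval, and hence no cluster. So, on the event that a given set is a free cluster, flipping it is a measure-preserving involution.

\begin{lemma}\label{Lglue}
Let $y,z\in P$, $a\geq 0$ and $\Delta>0$.

\noindent{\rm(a)} $\pr(\zeta_y\ge\sigma_y/4)\ge0.3$.

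\noindent{\rm(b)} If $d(y,z)\le\Delta/(20\log n)$, then $\pr(\zeta_y\ge a+\Delta,\ z\notin K_a(y))=O(n^{-10})$.
\end{lemma}

\begin{proof}
For (a), note that $\zeta_y$ is symmetric with density at most $1/(\sqrt2\sigma_y)$. On the event in (b), flipping $K_a(y)$ changes $\zeta_y$ by at least $2\Delta$ and fixes $\zeta_z$. So $|\zeta_y-\zeta_z|\ge\Delta$ either before or after the flip. The probability is therefore at most
\[
2\pr(|\zeta_y-\zeta_z|\ge\Delta)\le4\pr(|X_y-X_z|\ge\Delta/2),
\]
and Lemma~\ref{Lmetric}(a) applies.
\end{proof}

The continuous FKG Inequality (see \cite{KR}) says that increasing functions are nonnegatively correlated under the uniform measure on a convex body that is closed under coordinatewise maximum and minimum. It applies to $(X',-X)$. It also gives the following form of Shepp's XYZ Inequality \cite{Shepp}:
\begin{equation}\label{xyz}
\Cov(X_x,X_q)\le\sigma_x^2\qquad(x,q\in P).
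\end{equation}
Indeed, take as coordinates $X_x$ and $X_x-X_y$ ($y\ne x$). Every constraint defining $\mathcal O$ then bounds one coordinate or a difference of two, so FKG gives $\Cov(X_x,X_x-X_q)\ge0$.

The next lemma says that the cluster of $x$ rarely reaches a cell that fluctuates much more than $x$ does.

\begin{lemma}\label{Lfar}
Let $n$ be large. Suppose $S\subseteq P$ has diameter at most $s/(80\log n)$ and contains some $q$ with $\sigma_q\ge s>0$. Then for every $x\in P$,
\[
\pr(\zeta_x\ge\sigma_x/4,\ K_0(x)\cap S\ne\emptyset)\le128\,\sigma_x/s .
\]
\end{lemma}

\begin{proof}
Call this event $E$, and let $E'=\{\zeta_q\ge s/4,\ S\subseteq K_0(q)\}$. Lemma~\ref{Lglue} gives $\pr(E')\ge1/4$. Both events are increasing in $(X',-X)$ by \eqref{mono}, so $\pr(E\cap E')\ge\pr(E)/4$.

If $q\in K_0(x)$ then $\zeta_x\zeta_q\ge0$. If not, flipping $K_0(x)$ reverses the sign of $\zeta_x\zeta_q$. (At level $0$ the cluster of any $x\in P$ is free.) Hence, by \eqref{xyz},
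\[
2\sigma_x^2\ \ge\ \E\,\zeta_x\zeta_q\ =\ \E\big[\zeta_x\zeta_q\mathbf 1_{\{q\in K_0(x)\}}\big]\ \ge\ \frac{\sigma_xs}{16}\,\pr(E\cap E').\qedhere
\]
\end{proof}

Finally, a cluster with a short span cannot hold much of an antichain.

\begin{lemma}\label{Lshort}
Fix a level $a\geq0$, a bounded closed interval $J$ and an antichain $A$ of $P$. Let $\mathcal K$ be the set of free clusters whose spans lie in $J$. Then
\[
\E\sum_{K\in\mathcal K}\Big(\sum_{x\in A\cap K}|I_x|\Big)^2\le6|J|\sum_{x\in A}\win(x).
\]
\end{lemma}

\begin{proof}
Let $V$ be the union of the clusters in $\mathcal K$. Flips preserve $\mathcal K$, and $Y_x-X_x$ has constant sign on each cluster. So terms involving two different clusters cancel, and the left side equals
\begin{equation}\label{square}
\E\Big(\sum_{x\in A\cap V}(Y_x-X_x)\Big)^2 .
\end{equation}

Fix $V_0\subseteq P$ and the values of $X$ and $Y$ outside $V_0$. Let $\Omega$ be the set of order-preserving $z\in J^{V_0}$ such that, for $y\in V_0$ and $u\in\hP\setminus V_0$, the coordinate $z_y$ lies above $I_u$ if $u<y$ and below $I_u$ if $u>y$. Then $V=V_0$ if and only if
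\begin{itemize}
\item[(i)] each component of the graph induced on $\hP\setminus V_0$ contains $\hO$, $\hI$, or some $u$ with $I_u\not\subseteq J$; and
\item[(ii)] the restrictions of $X$ and $Y$ to $V_0$ both lie in $\Omega$.
\end{itemize}
Condition (i) and the set $\Omega$ depend only on the fixed values, and (ii) implies every order constraint involving $V_0$. So, given $V$ and the values outside $V$, the restrictions of $X$ and $Y$ to $V$ are independent and uniform in $\Omega$.

The conditional expectation of the square in \eqref{square} is thus twice the conditional variance of $\sum_{x\in A\cap V}X_x$. By Theorem~\ref{Tbox}, applied to a translate of the closure of $\Omega$, it is at most $6|J|$ times the conditional expectation of $\sum_{x\in A\cap V}\omega_x$. The section of $\Omega$ in direction $x$ is contained in the original window of $x$, so averaging finishes the proof.
\end{proof}

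\section{Tuples}\label{Tuples}

Here we prove Theorem~\ref{Tsigma}. Assume $\delta_k(P)<1/k!-\eps$ and that $n$ is large. Put $\lambda=\log n$, and allow implied constants to depend on $k$ and $\eps$. Since $1/2\le\sigma_x\le n+1$ for all $x$, it is enough to show that
\begin{equation}\label{goal}
|A|\le\lambda^{O(1)}n/r
\end{equation}
whenever $r\ge1/2$ and $A$ is an antichain with $r\le\sigma_x<2r$ for all $x\in A$.

Roughly, Lemma~\ref{Lshort} allows a cluster with span of length $L$ to hold about $L/r$ members of $A$. The covering bound will show that only $\lambda^{O(1)}$ relevant clusters cross any one point, so there are at most $\lambda^{O(1)}n/L$ of them. To make this precise we assign to each $x\in A$ a deterministic \emph{type} $(j,L,t,q)$.

\medskip\noindent
\emph{Choosing $j$, $L$ and $t$.}
Take an integer $m=O(\lambda)$ with $2^m>16(n+1)$. Put $\Delta=r/(16m)$ and $a_j=r/8-j\Delta$ for $0\le j\le m$. Let $G$ be the event that
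\[
|X_y-h(y)|,\ |X'_y-h(y)|\le10\lambda\sigma_y\qquad\text{for all }y\in P.
\]
Fix $x\in A$. By \eqref{lc} and Lemma~\ref{Lglue}(a), with probability at least $1/4$ we have both $G$ and $\zeta_x\ge\sigma_x/4$. Suppose these hold.

The spans of the clusters $K_{a_j}(x)$ increase with $j$, contain $X_x$, lie in $[0,n+1]$, and have lengths $\ell_j\geq r/8$. By the choice of $m$, there is a $j<m$ with $\ell_{j+1}\le2\ell_j$. Let $L\in\{2^i:i\in\mathbb Z\}$ satisfy $L\le\ell_j<2L$. There is then a multiple $t$ of $L$, with $|t-X_x|\le L$, such that
\begin{equation}\label{Ex}
t\in\operatorname{span}K_{a_j}(x),\qquad \operatorname{span}K_{a_{j+1}}(x)\subseteq[t-4L,t+4L].
\end{equation}
Here $r/16<L\le n+1$, $t\in[0,n+1]$ and $|t-h(x)|\le L+20\lambda r$. So for our $x$ there are only $O(\lambda^3)$ possible triples $(j,L,t)$. Fix one for which the event
\[
E_x=G\cap\{\zeta_x\ge\sigma_x/4\}\cap\{\text{\eqref{Ex} holds}\}
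\]
has probability at least $\lambda^{-4}$.

\medskip\noindent
\emph{Choosing $q$.}
On $E_x$, some $y\in K_{a_j}(x)$ has $X_y\le t\le X'_y$. Since $G$ holds, this $y$ lies in the deterministic set
\[
P_t=\{y\in P:|h(y)-t|\le10\lambda\sigma_y\}.
\]
For every $s>0$, the set $\{y\in P_t:\sigma_y<2s\}$ has diameter $O(\lambda s)$, because $d(y,z)\le\sigma_y+\sigma_z+|h(y)-h(z)|$.

By Lemma~\ref{Lcells}(b), the set $\{y\in P_t:s\le\sigma_y<2s\}$ splits into $\lambda^{O(1)}$ cells of diameter at most $s/(80\lambda)$, with the exponent independent of $s$. Apply Lemma~\ref{Lfar} to each cell, use $K_{a_j}(x)\subseteq K_0(x)$, and sum over $s=2^is_0$, $i\ge0$. For any $s_0>0$ this gives
\[
\pr\big(E_x,\ K_{a_j}(x)\text{ meets }\{y\in P_t:\sigma_y\ge s_0\}\big)\le\lambda^{O(1)}r/s_0 .
\]
Fix $s_0=\lambda^{O(1)}r$, the same for all $x$, so that the right side is at most $\lambda^{-4}/2$.

For each $t$, use Lemma~\ref{Lcells}(b) again to fix a partition of $\{y\in P_t:\sigma_y<s_0\}$ into $\lambda^{O(1)}$ cells of diameter at most $\Delta/(20\lambda)$, and fix a representative of each cell. For one of these cells, say $S$,
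\[
\pr\big(E_x,\ K_{a_j}(x)\text{ meets }S\big)\ge\lambda^{-O(1)}.
\]
Let $q$ be the representative of $S$. This completes the definition of the type of $x$.

On $E_x$, any $y\in K_{a_j}(x)\cap S$ lies in $K_{a_{j+1}}(x)$ and has $\zeta_y>a_{j+1}+\Delta$. By Lemma~\ref{Lglue}(b), outside an event of probability $O(n^{-9})$, every such $y$ has $q\in K_{a_{j+1}}(y)$. So there is a $\theta=\lambda^{-O(1)}$, independent of $x$, with
\begin{equation}\label{theta}
\pr\big(E_x,\ x\in K_{a_{j+1}}(q)\big)\ge\theta .
\end{equation}

\medskip\noindent
\emph{Counting.}
Let $A'$ be the set of members of $A$ of a given type $(j,L,t,q)$. Work at level $a_{j+1}$, with $J=[t-4L,t+4L]$ and $K=K_{a_{j+1}}(q)$. Put $Z=\sum_{x\in A'\cap K}|I_x|$ if $K$ is free with span in $J$, and $Z=0$ otherwise. On the event in \eqref{theta}, $x$ contributes at least $r/8$ to $Z$. Hence, by Lemma~\ref{Lshort} and \eqref{winle},
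\[
(\theta r|A'|/8)^2\le(\E Z)^2\le\E Z^2\le48L\sum_{x\in A'}\win(x)\le384\,Lr|A'| .
\]
Thus $|A'|\le\lambda^{O(1)}L/r$. For each of the $O(\lambda)$ values of $L$, there are $O(n/L)$ choices of $t$ and then $\lambda^{O(1)}$ choices of $j$ and $q$. Summing over types gives \eqref{goal}.\qed

\section{A quantitative Koml\'os Theorem}\label{Komlos}

It remains to prove Theorem~\ref{TqKom}. In place of Ramsey's Theorem we use the following lemma. Its proof tilts a measure to make its covariance small, in the spirit of Eldan \cite{Eldan}.

\begin{lemma}\label{LHilbert}
If $v_1,\ldots,v_M$ are unit vectors in a complex Hilbert space and $|\mathrm{Im}\langle v_i,v_j\rangle|\ge\theta>0$ for all $i\ne j$, then $M\le2e^{8/\theta^2}$.
\end{lemma}

\begin{proof}
View the complex span of the $v_i$ as a real Euclidean space, with $u\cdot v=\mathrm{Re}\langle u,v\rangle$. Multiplication by $\sqrt{-1}$ is an orthogonal map $T$ with $Tu\cdot u=0$ and $|Tu\cdot v|=|\mathrm{Im}\langle u,v\rangle|$. Put $\kappa=4/\theta^2$, and let $u$ maximize
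\[
\log\sum_ie^{u\cdot v_i}-\frac{|u|^2}{2\kappa}.
\]
Let $V$ equal $v_i$ with probability proportional to $e^{u\cdot v_i}$, and put $\mu=\E V$. The first and second derivative conditions at $u$ say that $u=\kappa\mu$ and that $\Var(V\cdot z)\le|z|^2/\kappa$ for all $z$. In particular $|u|\le\kappa$, so each $v_i$ has probability at most $e^{2\kappa}/M$.

Let $V'$ be an independent copy of $V$. Then
\[
TV\cdot V'=T(V-\mu)\cdot V'+T\mu\cdot(V'-\mu).
\]
The first term has mean zero given $V'$, and each term has second moment at most $1/\kappa$. Therefore
\[
\theta^2(1-e^{2\kappa}/M)\le\E(TV\cdot V')^2\le2/\kappa=\theta^2/2,
\]
which gives $M\le 2e^{2\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TqKom}]
Put $\alpha=\eps^2/16$ and $\beta=2K/\eps$. Let $\nu$ be the measure on $(0,\infty)$ with density $\frac2\pi(e^{-\alpha t}-e^{-\beta t})/t$. Its total mass is $\gamma=\frac2\pi\log(\beta/\alpha)=O(\log(K/\eps))$, and
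\[
g(z):=\int\sin(tz)\,d\nu(t)=\frac2\pi\Big(\arctan\frac z\alpha-\arctan\frac z\beta\Big).
\]
Thus $|g(z)-\operatorname{sgn}z|\le\min\{1,\alpha/|z|\}+|z|/\beta$ for $z\neq0$. Let $Z=Z_i-Z_j$ with $i\ne j$. Splitting at $|Z|=\sqrt\alpha$ and using \eqref{sep}, we get
\[
\E|g(Z)-\operatorname{sgn}Z|\le2\sqrt\alpha+K/\beta=\eps .
\]
Since $|\E\operatorname{sgn}Z|\ge2\eps$, it follows that $|\E g(Z)|\ge\eps$.

The functions $v_i=\exp(\sqrt{-1}\,tZ_i)$ are unit vectors in $L^2(\pr\otimes(\nu/\gamma))$, and $\mathrm{Im}\langle v_i,v_j\rangle=\E g(Z_i-Z_j)/\gamma$. Now apply Lemma~\ref{LHilbert} with $\theta=\eps/\gamma$.
\end{proof}

\section{Problems}\label{Problems}

We do not know whether the rate in Theorem~\ref{Tpairs} is close to optimal. A chain of even size $m$ together with one isolated point has range $m$ and $\delta(P)=1/2-1/(2m+2)$. So, in terms of range, the error cannot be $o(1/m)$.

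\begin{question}
Is there a $c>0$ such that $\delta(P)\ge1/2-O(\pi(P)^{-c})$?
\end{question}

\noindent
Our only superpolynomial loss comes from Theorem~\ref{TqKom}.

For tuples, the power of $\log n$ in Theorem~\ref{Ttuples} depends on $k$ and $\eps$. Aires and Kahn \cite[Section 2]{AK} suggest that $w(P)=\omega(\sqrt n)$ should already give \eqref{1/k!}, and our argument does not decide this.

\begin{question}
Is a logarithmic factor needed in Theorem~\ref{Ttuples}? If so, does some absolute power of $\log n$ suffice for \eqref{1/k!}?
\end{question}

\end{document}
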